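\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Rt}{\widetilde{\R}^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathscr L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Splitting the spectral flow without stretching]
{Splitting the spectral flow of the odd signature operator without stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}

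\begin{abstract}
We give a short proof of Himpel's splitting formula for the spectral flow of the odd signature operator on a closed $3$--manifold, coupled to a path of $SU(2)$ connections with flat endpoints. We deform the gluing condition linearly into a pair of Atiyah--Patodi--Singer boundary conditions. For a suitable pair at a flat connection, Stokes' theorem and the Fredholm alternative show that the dimension of the kernel does not change. The proof needs no Cauchy data spaces, adiabatic limits or infinite dimensional Maslov indices, and it applies to any splitting surface and any compact structure group.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the splitting formula of Benjamin Himpel \cite[Theorem 4.3.1]{H}. Let $M=S\cup_TX$ be a closed $3$--manifold with $S$ a solid torus, and let $A_t$ be a path of $SU(2)$ connections with flat endpoints. The formula computes the spectral flow of the odd signature operator $D_{A_t}$ from the spectral flows on $S$ and $X$ and two finite dimensional Maslov triple indices. It requires neither a vanishing non-resonance level nor a tangential operator with kernel of constant dimension. Himpel used it to study a conjecture of Lisa Jeffrey \cite{J} on torus bundles.

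The proof in \cite{H} starts from Liviu Nicolaescu's theorems \cite{N1,N2,D}, which turn each spectral flow into a Maslov index of Cauchy data spaces. Following Daniel and Kirk \cite{DK}, the path of Cauchy data spaces is then replaced by a composition of eleven paths. These are evaluated by stretching the collar, using Nicolaescu's adiabatic limit theorem and two further results of Kirk and Lesch \cite[Theorem 8.5, Lemma 8.10]{KL1}. Boden and Himpel \cite[Theorem 2.6]{BH} extend the formula to $SU(n)$ and arbitrary torus splittings by the same method. The analogous formulas for $\eta$--invariants \cite[Theorem 8.8]{KL1}, \cite[Theorem 3.2]{KL2} also rest on stretching.

We use none of these results. Instead we cut $M$ along $T$ and join the Atiyah--Patodi--Singer (APS) conditions to the gluing condition by a line segment of boundary operators $B_s$. With the path of connections this gives a rectangle of self-adjoint operators, and the formula says that the spectral flow around the rectangle is zero. The difficulty lies in the two sides where the connection is flat. There we find a fixed space of solutions which contains all the kernels, and on which the \emph{image} of $B_s$ does not depend on $s$. The dimension of the kernel is then a Fredholm index, hence constant.

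The article is organized as follows.
\begin{itemize}
\item Section \ref{families} constructs Himpel's boundary conditions on the torus (Lemma \ref{torus}) and the rectangle of operators (Proposition \ref{family}).
\item Section \ref{splitting} states the splitting formula for any surface and any compact structure group (Theorem \ref{general}), and Himpel's formula as a special case (Theorem \ref{himpel}).
\item Section \ref{moving} computes the effect of changing the finite dimensional part of an APS condition (Proposition \ref{rotate}).
\item Section \ref{flat} shows that the kernel has constant dimension (Proposition \ref{constant}), and Section \ref{proof} completes the proof.
\end{itemize}

Several ingredients are due to others. The deformation of the gluing condition goes back to Vishik \cite{V} and Br\"uning and Lesch \cite{BL}; see also B\"ar and Ballmann \cite{BB}. The closest earlier argument is \cite[Corollary 5.6]{KL1}, which applies homotopy invariance to such a rectangle, with the Calder\'on projector as boundary condition. The use of Stokes' theorem to show that solutions are closed forms comes from \cite{APS}. Proposition \ref{rotate} is a special case of Nicolaescu's theorem for manifolds with boundary \cite{N2}, and our direct proof is in the spirit of the axiomatic treatment of the Maslov index in \cite{CLM}. What we have not found in the literature is Proposition \ref{constant} and its proof, which replace the adiabatic analysis.

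\section{Preliminaries}

We take for granted elliptic theory and the Hodge decomposition on \emph{closed} manifolds, the trace and Rellich theorems, the homotopy invariance of the Fredholm index, and the formal properties of spectral flow and of the finite dimensional Maslov index recalled below. Our conventions are those of \cite{H}. All dimensions are real.

\subsection{Setup}

\begin{enumerate}
\item $M=S\cup_TX$ is a closed oriented Riemannian $3$--manifold, split along a closed surface $T=\partial S=-\partial X$. A collar of $T$ is isometric to $[-1,1]\times T$, with coordinate $u$ and with $u\le0$ on $S$.
\item $\fg$ is the Lie algebra of a compact Lie group, with an invariant inner product. A connection is a smooth $\fg$--valued $1$--form $A$ on $M$, and $d_A=d+[A,\cdot\,]$.
\item All connections are cylindrical: on the collar, $A$ is the pullback of a connection $a$ on $T$.
\end{enumerate}
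In Himpel's situation $S$ is a solid torus and $\fg=su(2)$.

\subsection{Spectral flow}

Let $D_t$ be a path of self-adjoint operators whose resolvents are compact and norm continuous in $t$. The spectral flow $\SF(D_t)$ is the net number of eigenvalues which cross $-\varepsilon$ upwards, for small $\varepsilon>0$. It is additive under composition of paths and under direct sums, and invariant under homotopies rel endpoints \cite{BLP}. It vanishes if $\dim\Ker D_t$ is constant, because then no eigenvalue arrives at or leaves $0$.

\subsection{The odd signature operator and the de Rham operator}

The odd signature operator acts on $\Omega^{0+1}(M;\fg)$ by
\[
D_A(f,\omega)=(d_A^*\omega,\ *d_A\omega+d_Af).
\]
On the collar we write $\omega=\eta+h\,du$ and identify $(f,\omega)$ with the $u$--dependent form $(f,\eta,*h)$ on $T$. Then $D_A=J(\partial_u+S_a)$, where
\begin{align*}
J(f,\eta,\gamma)&=(-*\gamma,\ *\eta,\ *f),\\
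S_a(f,\eta,\gamma)&=(*d_a\eta,\ -*d_af-d_a*\gamma,\ d_a*\eta).
\end{align*}
The de Rham operator $S_a$ is elliptic and self-adjoint on $H=L^2(\Omega^{0+1+2}(T;\fg))$. The isometry $J$ satisfies $J^2=-1$ and $JS_a=-S_aJ$. We have
\[
H=P_a^+\oplus\cH_a\oplus P_a^-,
\]
where $\cH_a=\Ker S_a$ and $P^\pm_a$ are the positive and negative spectral subspaces. Thus $J\cH_a=\cH_a$ and $JP^\pm_a=P^\mp_a$. We write $x^h$ for the component of $x\in H$ in $\cH_a$. A subspace $L$ of $H$ or of $\cH_a$ is \emph{isotropic} if $JL\perp L$, and \emph{Lagrangian} if $JL$ is its orthogonal complement in that space.

Let $W(S)$ and $W(X)$ be the Sobolev spaces of pairs $(f,\omega)$ of class $L^2_1$ on $S$ and on $X$, and let $W=W(S)\oplus W(X)$. Let $H^{1/2}\subset H$ be the Sobolev space of order $\frac12$. An element $\phi\in W$ has two boundary values in $H^{1/2}$:
\[
x=x(\phi)\ \text{ from } S,\qquad y=y(\phi)\ \text{ from }X.
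\]
The map $\phi\mapsto(x,y)$ is bounded and has a bounded right inverse. With $D_A$ acting on the two pieces separately, Green's formula reads
\begin{equation}\label{green}
\la D_A\phi,\phi'\ra-\la\phi,D_A\phi'\ra=\la Jx,x'\ra-\la Jy,y'\ra .
\end{equation}

\subsection{Maslov index}

All Lagrangians in this subsection lie in a finite dimensional space $\cH_a$. Their Grassmannian is path connected. Call $\lambda\in\R$ an \emph{angle} of the pair $(L,V)$, with multiplicity $\dim(L\cap e^{\lambda J}V)$, if this dimension is positive. The angles form a discrete set and vary continuously with the pair. The Maslov index $\Mas(L_t,V_t)$ is the net number of angles which cross $-\varepsilon$ upwards. It is additive under composition of paths, is invariant under homotopies rel endpoints, and vanishes if $\dim(L_t\cap V_t)$ is constant \cite{CLM}. Along the paths $(L,e^{-tJ}V)$ and $(e^{tJ}V,L)$ all angles increase at unit speed. Hence, for $t\in[t_0,t_1]$,
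\begin{equation}\label{positive}
\begin{split}
\Mas(L,e^{-tJ}V)&=\sum_{t_0<t\le t_1}\dim(L\cap e^{-tJ}V),\\
\Mas(e^{tJ}V,L)&=\sum_{t_0<t\le t_1}\dim(e^{tJ}V\cap L).
\end{split}
\end{equation}

The triple index $\tau_\mu$ of Kirk and Lesch \cite[Section 6]{KL1} is defined in \cite{H} by two rules. First, $\tau_\mu(L,L,L)=0$. Second, along a path of triples, $\tau_\mu(L_1,L_2,L_3)$ increases by
\[
\Mas(JL_1,L_2)+\Mas(JL_2,L_3)-\Mas(JL_1,L_3).
\]
Start at $(JL,JL,JL)$ and move the third entry to $L'$. This does not change $\tau_\mu$. Now move the second entry along any path $V_t$ from $JL$ to $V$. We get
\begin{equation}\label{triple}
\tau_\mu(JL,V,L')=\Mas(L,V_t)+\Mas(JV_t,L').
\end{equation}
This is the only property of $\tau_\mu$ that we need.

\section{Families of boundary conditions}\label{families}

\subsection{Atiyah--Patodi--Singer conditions}

\begin{defn}
An \emph{APS pair} $(A,\cP)$ consists of a connection $A$ and a subspace $\cP=P_a^+\oplus V$, where $V\subset\cH_a$ is Lagrangian. We write $\Pi$ for the orthogonal projection onto $\cP$, and $\Pi^\perp=1-\Pi$ for the one onto $J\cP=P_a^-\oplus JV$. They commute with $S_a$ and are therefore bounded on $H^{1/2}$. A family of APS pairs is \emph{continuous} if $A$ is continuous in the $C^0$ norm and $\Pi$ is continuous in the operator norm on $H^{1/2}$.
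\end{defn}

The dimension of $\cH_a$ may jump in a continuous family. This happens in Himpel's family, which we now describe.

Let $T=\{(e^{im},e^{il})\}$ be the standard flat torus, oriented by $dm\wedge dl$. Let $\fg=su(2)=\R i\oplus\C j$, and put
\[
a_{\alpha,\beta}=-i\alpha\,dm-i\beta\,dl\qquad\text{for }(\alpha,\beta)\in\R^2 .
\]
Let $\pi\colon\Rt\to\R^2$ be the oriented real blow-up at $(\frac12\Z)^2$. That is, each lattice point is replaced by the circle of directions $\theta$ pointing away from it. We regard $\theta$ as a unit covector $\theta_1dm+\theta_2dl$, or as $\theta_1+i\theta_2\in S^1$.

The operator $S_a$ with $a=a_{\alpha,\beta}$ preserves the $\R i$ part and the $\C j$ part of $H$. On the $\R i$ part it does not depend on $(\alpha,\beta)$, and
\[
\hat\cL_S=\R i\oplus\R i\,dl
\]
is a Lagrangian in its kernel. The $\C j$ part is the sum of the Fourier modes indexed by $n\in\Z^2$. The $n$th mode consists of the constant complex forms multiplied by $e_n=e^{i(n_1m+n_2l)}j$. On it $d_a=i\xi_n\wedge{}$, where
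\[
\xi_n=(n_1-2\alpha)\,dm+(n_2-2\beta)\,dl .
\]
So $S_a$ acts there as $\sigma(\xi_n)$, where
\[
\sigma(\xi)(f,\eta,\gamma)=i\big({*}(\xi\wedge\eta),\ -f*\xi-(*\gamma)\xi,\ \xi\wedge*\eta\big).
\]
This matrix is Hermitian, anticommutes with $J$, and has square $|\xi|^2$. Thus the $\C j$ part of $\cH_a$ is the mode $n=(2\alpha,2\beta)$ if $(\alpha,\beta)\in(\frac12\Z)^2$, and is zero otherwise.

For a point $\tilde\varrho=(\alpha,\beta,\theta)$ over the lattice, let $K^\pm_{\tilde\varrho}$ be the $\pm1$ eigenspace of $\sigma(-\theta)$ in this mode:
\begin{equation}\label{K}
K^\pm_{\tilde\varrho}=\C\,(1\pm i*\theta)\,e_n\ \oplus\ \C\,(dm\wedge dl\pm i\theta)\,e_n .
\end{equation}
Off the lattice let $K^\pm_{\tilde\varrho}=0$. These are the spaces of \cite[Theorem 3.2.2(4)]{H}. With $a=a_{\pi(\tilde\varrho)}$, Himpel's boundary conditions are
\[
\cP^+_{\tilde\varrho}(J\hat\cL_S)=P_a^+\oplus K^+_{\tilde\varrho}\oplus J\hat\cL_S,
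\qquad
\cP^-_{\tilde\varrho}(\hat\cL_S)=P_a^-\oplus K^-_{\tilde\varrho}\oplus\hat\cL_S .
\]

\begin{lem}\label{torus}
The space $K^+_{\tilde\varrho}\oplus J\hat\cL_S$ is Lagrangian in $\cH_a$, and $\cP^-_{\tilde\varrho}(\hat\cL_S)=J\cP^+_{\tilde\varrho}(J\hat\cL_S)$. The projection onto $\cP^+_{\tilde\varrho}(J\hat\cL_S)$ is a norm continuous function of $\tilde\varrho\in\Rt$ as an operator on $H^{1/2}$.
\end{lem}

\begin{proof}
The first two claims hold because $J$ anticommutes with $\sigma(-\theta)$. The projection is constant on the $\R i$ part. On the $n$th mode it is $\frac12(1+\sigma(\nu_n))$, where $\nu_n=\xi_n/|\xi_n|$ if $\xi_n\ne0$, and $\nu_n=-\theta$ if $\xi_n=0$. Each $\nu_n$ is continuous on $\Rt$ by the definition of the blow-up. On a bounded set of parameters all but finitely many $\xi_n$ lie in the region $|\xi|\ge1$, where $\xi\mapsto\xi/|\xi|$ is Lipschitz. So the $\nu_n$ are equicontinuous. As the modes are orthogonal in $H^{1/2}$, the claim follows.
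\end{proof}

\subsection{From APS conditions to the gluing condition}

We return to general $T$ and $\fg$. For an APS pair $(A,\cP)$ and $s\in[0,1]$ define
\[
B_s\colon W\to H^{1/2},\qquad B_s\phi=\Pi(y-sx)+\Pi^\perp(x-sy).
\]
Thus $B_s\phi=0$ if and only if
\begin{equation}\label{bc}
x=p+sq,\quad y=sp+q\qquad\text{for some }p\in\cP,\ q\in J\cP .
\end{equation}
Let $D(A,\cP,s)$ be the operator $D_A$ with domain $\Ker B_s$. For $s=1$ the condition is $x=y$, and we get $D_A$ on the closed manifold $M$. For $s=0$ it is $x\in\cP$ and $y\in J\cP$, and we get the direct sum of the two APS problems $(D_A|_S;\cP)$ and $(D_A|_X;J\cP)$.

Since $S_a\ge0$ on $\cP$ and $S_a\le0$ on $J\cP$, condition \eqref{bc} implies
\begin{equation}\label{sign}
\la S_ax,x\ra-\la S_ay,y\ra=(1-s^2)\big(\la S_ap,p\ra-\la S_aq,q\ra\big)\ge0 .
\end{equation}
Choose a bounded operator $E\colon H^{1/2}\to W$ with
\begin{equation}\label{E}
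x(Eb)=\Pi^\perp b,\qquad y(Eb)=\Pi b .
\end{equation}
Then $B_sEb=b$ for all $s$.

\begin{prop}\label{family}
The operator $D(A,\cP,s)$ is self-adjoint with compact resolvent. Its resolvents at $\pm\sqrt{-1}$ are bounded operators $L^2\to W$ which depend norm continuously on $(A,\cP,s)$.
\end{prop}

\begin{proof}
If $\phi$ and $\phi'$ satisfy \eqref{bc}, then $\la Jx,x'\ra$ and $\la Jy,y'\ra$ both equal $s\la Jp,q'\ra+s\la Jq,p'\ra$. So the operator is symmetric by \eqref{green}.

Let $\chi(u)$ be a cutoff function supported in the collar and equal to $1$ near $T$. Integration in $u$ gives
\[
\|D_A(\chi\phi)\|^2=\|\partial_u(\chi\phi)\|^2+\|S_a(\chi\phi)\|^2+\la S_ax,x\ra-\la S_ay,y\ra .
\]
On $\Ker B_s$ we may drop the boundary terms by \eqref{sign}. Apply the elliptic estimate for $S_a$ on $T$ to $\chi\phi$, and the one for $D_A$ on $M$ to $(1-\chi)\phi$. After complexifying, and with $z=\pm\sqrt{-1}$, we obtain
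\[
\|\phi\|^2_W\le C\big(\|D_A\phi\|^2+\|\phi\|^2\big)=C\|(D_A-z)\phi\|^2\qquad\text{for }\phi\in\Ker B_s ,
\]
with $C$ independent of $s$. For arbitrary $\phi\in W$ apply this to $\phi-EB_s\phi$. It follows that
\[
\Phi_s=(D_A-z,\ B_s)\colon W\to L^2\oplus H^{1/2}
\]
is bounded below, uniformly in $s$. The operator $\Phi_1$ is onto, because $B_1$ is onto and $D_A$ is self-adjoint on $M$. By the method of continuity every $\Phi_s$ is an isomorphism.

Hence $D(A,\cP,s)$ is self-adjoint, with resolvent $\psi\mapsto\Phi_s^{-1}(\psi,0)$. The resolvent is compact on $L^2$ by Rellich's theorem. It is continuous in $(A,\cP,s)$ because $\Phi_s$ is.
\end{proof}

In particular the range of each of these operators is the orthogonal complement of its kernel. We refer to this as the Fredholm alternative.

\section{Spectral flow on a closed $3$--manifold}

\subsection{The scattering Lagrangians}

For a connection $A$ let
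\begin{align*}
\cL_S&=\{x^h\mid\phi\in W(S),\ D_A\phi=0,\ x\in P_a^+\oplus\cH_a\},\\
\cL_X&=\{y^h\mid\phi\in W(X),\ D_A\phi=0,\ y\in P_a^-\oplus\cH_a\}.
\end{align*}
These are the scattering Lagrangians of \cite{H}, that is, the limiting values of extended $L^2$ solutions. Indeed, such a $\phi$ continues by $e^{-uS_a}$ to a bounded solution on an attached half-infinite cylinder. It is smooth by interior regularity, so the Sobolev class in the definition is immaterial. We include a proof of the following standard fact.

\begin{lem}\label{lagrangian}
The spaces $\cL_S$ and $\cL_X$ are Lagrangian in $\cH_a$.
\end{lem}

\begin{proof}
We treat $\cL_S$; the other case is the same. It is isotropic by \eqref{green}, so it lies in some Lagrangian $V$. Let $v\in\cH_a$ satisfy $Jv\perp\cL_S$, and choose $\psi\in W(S)$ with $x(\psi)=v$. By \eqref{green}, $D_A\psi$ is orthogonal to the kernel of $(D_A|_S;P_a^+\oplus V)$. Hence $D_A\psi=D_A\psi'$ for some $\psi'$ with $x(\psi')\in P^+_a\oplus V$. Then $v-x(\psi')^h\in\cL_S\subset V$, so $v\in V$. Thus the codimension of $\cL_S$ is at most $\dim V$, and $\cL_S=V$.
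\end{proof}

\subsection{The splitting formula}\label{splitting}

We write $\cL_{S,k}$ and $\cL_{X,k}$ for the scattering Lagrangians of $A_k$, $k=0,1$.

\begin{thm}\label{general}
Let $(A_t,\cP_t)$, $t\in[0,1]$, be a continuous path of APS pairs on $M=S\cup_TX$, with $\cP_t=P^+_{a_t}\oplus V_t$. If $A_0$ and $A_1$ are flat on $M$, then
\begin{align*}
\SF(D_{A_t})={}&\SF(D_{A_t}|_S;\cP_t)+\SF(D_{A_t}|_X;J\cP_t)\\
&+\tau_\mu(J\cL_{S,0},V_0,\cL_{X,0})-\tau_\mu(J\cL_{S,1},V_1,\cL_{X,1}).
\end{align*}
\end{thm}

By Lemma \ref{torus} we may take $V_t=K^+_{\tilde\varrho(t)}\oplus J\hat\cL_S$. This gives Himpel's formula.

\begin{thm}\label{himpel}
Let $M=S\cup_TX$ with $S$ the solid torus, and let $\tilde\varrho$ be a path in $\Rt$. Let $A_t$ be a path of cylindrical $SU(2)$ connections on $M$ which restricts to $a_{\pi(\tilde\varrho(t))}$ on $T$. If $A_0$ and $A_1$ are flat on $M$, then
\begin{align*}
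\SF(D_{A_t})={}&\SF\big(D_{A_t}|_S;\cP^+_{\tilde\varrho(t)}(J\hat\cL_S)\big)+\SF\big(D_{A_t}|_X;\cP^-_{\tilde\varrho(t)}(\hat\cL_S)\big)\\
&+\tau_\mu\big(J\cL_{S,0},\,K^+_{\tilde\varrho(0)}\oplus J\hat\cL_S,\,\cL_{X,0}\big)\\
&-\tau_\mu\big(J\cL_{S,1},\,K^+_{\tilde\varrho(1)}\oplus J\hat\cL_S,\,\cL_{X,1}\big).
\end{align*}
\end{thm}

In \cite{H} the triple indices are written with the direction $\theta=i$, and the proof there takes $\tilde\varrho$ to have this direction at any endpoint over the lattice. Theorem \ref{himpel} contains that case and allows all directions, as \cite[Theorem 2.6]{BH} does. See also Remark \ref{direction}.

The proof of Theorem \ref{general} is given in Section \ref{proof}, after two preparations. We first show that the triple indices are the spectral flows produced by moving $V_k$ to $J\cL_{S,k}$. We then show that, for $V_k=J\cL_{S,k}$, no spectral flow occurs as $s$ runs from $0$ to $1$.

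\subsection{Moving the finite dimensional Lagrangian}\label{moving}

\begin{prop}\label{rotate}
Fix a connection $A$, and let $V_t$ be a path of Lagrangians in $\cH_a$. Then
\begin{align*}
\SF(D_A|_S;P_a^+\oplus V_t)&=\Mas(\cL_S,V_t),\\
\SF(D_A|_X;P_a^-\oplus V_t)&=\Mas(V_t,\cL_X).
\end{align*}
\end{prop}

\begin{proof}
The space $N=\{\phi\in W(S)\mid D_A\phi=0,\ x\in P^+_a\}$ lies in the kernel of $(D_A|_S;P_a^+\oplus V_t)$ for all $t$. Let $D_t$ be the restriction of this operator to $N^\perp$. The restriction does not change the spectral flow. By the definition of $\cL_S$, the map $\phi\mapsto x^h$ is an isomorphism
\begin{equation}\label{kernel}
\Ker D_t\cong\cL_S\cap V_t .
\end{equation}

Suppose first that $V_t=e^{-tJ}V$. Then $\Ker D_t\ne0$ only for isolated $t$. We claim that at such a time all the vanishing eigenvalues pass from negative to positive. We may assume that the time is $t=0$. Let $t_n\to0$ with $t_n\neq0$, and let $D_{t_n}\phi_n=\lambda_n\phi_n$ with $\|\phi_n\|=1$ and $\lambda_n\to0$. With $z=\sqrt{-1}$ we have
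\[
\phi_n=(\lambda_n-z)(D_{t_n}-z)^{-1}\phi_n .
\]
By Proposition \ref{family} the $\phi_n$ are bounded in $W(S)$. A subsequence therefore converges in $L^2$, and by the same equation in $W(S)$, to a unit vector $\phi\in\Ker D_0$. By \eqref{kernel}, $v=x(\phi)^h\in V$ is not zero. Write $x(\phi_n)^h=e^{-t_nJ}v_n$ with $v_n\in V$, so that $v_n\to v$. Since $P_a^+$ and $V$ are isotropic, \eqref{green} gives
\[
\lambda_n\la\phi_n,\phi\ra=\la Je^{-t_nJ}v_n,v\ra=\sin(t_n)\la v_n,v\ra .
\]
Hence $\lambda_n/t_n\to\|v\|^2>0$ along the subsequence, which proves the claim. By \eqref{kernel} and \eqref{positive}, the first formula holds for $V_t=e^{-tJ}V$ on any interval.

Now let $V_t$ be arbitrary. After subdividing the interval we may assume that there is a $\delta>0$ such that $e^{-\delta J}V_t$ is transverse to $\cL_S$ for all $t$. Consider the rectangle $(t,r)\mapsto e^{-rJ}V_t$, $0\le r\le\delta$. Both the spectral flow and the Maslov index vanish around its boundary. Both vanish on the edge $r=\delta$, by \eqref{kernel}. They agree on the two edges where $t$ is fixed, by the case just treated. So they agree on the edge $r=0$.

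On $X$ the boundary term in \eqref{green} has the opposite sign. The same argument applies with $e^{tJ}V$ in place of $e^{-tJ}V$ and the second line of \eqref{positive}.
\end{proof}

\subsection{The kernel at a flat connection}\label{flat}

\begin{prop}\label{constant}
Let $A$ be flat on $M$, and let $\cP=P_a^+\oplus J\cL_S$. Then $\dim\Ker D(A,\cP,s)$ is independent of $s\in[0,1]$.
\end{prop}

\begin{proof}
Since $a$ is flat, $\cH_a$ is the space of harmonic forms on $T$. The Hodge decomposition splits $x\in H$ into harmonic, exact and coexact parts,
\[
x=x^h+x^e+x^c .
\]
The formulas for $J$ and $S_a$ show that $J$ interchanges exact and coexact forms, and that $S_a$ preserves all three summands. Hence $\Pi$ and $\Pi^\perp$ preserve them too.

For $\phi=(f,\omega)\in W(S)$ with $x=(f,\eta,\gamma)$ we have $S_ax^c=(*d_a\eta,-*d_af,0)$. Flatness and Stokes' theorem give
\[
2\la d_Af,*d_A\omega\ra_S=2\int_S\la d_Af\wedge d_A\omega\ra=2\int_T\la f,d_a\eta\ra=\la S_ax^c,x^c\ra ,
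\]
first for smooth $\phi$ and then by density. On $X$ the same holds with the opposite sign. If $D_A\phi=0$, then $*d_A\omega=-d_Af$, and so
\begin{equation}\label{energy}
\la S_ax^c,x^c\ra=-2\|d_Af\|^2_S,\qquad\la S_ay^c,y^c\ra=2\|d_Af\|^2_X .
\end{equation}
Consider the closed subspace
\[
F=\{\phi\in W\mid D_A\phi=0,\ x^c=y^c=0\},
\]
which does not depend on $s$. We show that it contains the kernel of $D(A,\cP,s)$, and we compute $B_s(F)$.

\smallskip
\emph{Step 1: If $D_A\phi=0$ and $(B_s\phi)^c=0$, then $\phi\in F$.}
The pair $(x^c,y^c)$ satisfies \eqref{bc}, and therefore \eqref{sign}. By \eqref{energy}, $d_Af=0$ on both pieces, and then also $d_A\omega=0$. Closed forms restrict to closed forms on $T$, so $x^c=y^c=0$. In particular
\begin{equation}\label{restrict}
\Ker D(A,\cP,s)=\Ker(B_s|_F).
\end{equation}

\smallskip
\emph{Step 2: Every exact $b\in H^{1/2}$ lies in $B_s(F)$.}
By \eqref{E} the boundary values of $Eb$ are exact, so $J$ maps them to coexact forms. These are orthogonal to the boundary values of all elements of $F$. By \eqref{green} and \eqref{restrict}, $D_AEb$ is orthogonal to $\Ker D(A,\cP,s)$. The Fredholm alternative gives $\psi\in\Ker B_s$ with $D_A\psi=D_AEb$. Then $\phi=Eb-\psi$ satisfies $D_A\phi=0$ and $B_s\phi=b$. It lies in $F$ by Step 1.

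\smallskip
\emph{Step 3: The map $\phi\mapsto(x^h,y^h)$ takes $F$ onto $\cL_S\oplus\cL_X$.}
The space $F$ is the direct sum of its parts on $S$ and on $X$. Let $L$ be the image in $\cH_a$ of the part on $S$. It is isotropic by \eqref{green}, because the exact forms are isotropic. If $D_A\phi=0$ on $S$ and $x\in P_a^+\oplus\cH_a$, then $x^c\in P_a^+$, and \eqref{energy} forces $x^c=0$. Hence $\cL_S\subset L$, and equality holds by Lemma \ref{lagrangian}. The argument for $X$ is the same.

\smallskip
\emph{Step 4: The image $B_s(F)$ does not depend on $s$.}
Let $\phi\in F$. Then $(B_s\phi)^c=0$. On $\cH_a$ the map $\Pi^\perp$ is the projection onto $\cL_S$, and $x^h\in\cL_S$. Therefore
\[
(B_s\phi)^h=y^h+\big(x^h-(1+s)\Pi^\perp y^h\big).
\]
By Step 3, $y^h$ is an arbitrary element of $\cL_X$, and for fixed $y^h$ the bracket is an arbitrary element of $\cL_S$. With Step 2 we conclude that $B_s(F)$ is the closed subspace
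\[
Z=\{b\in H^{1/2}\mid b^c=0,\ b^h\in\cL_S+\cL_X\}.
\]

Thus $B_s\colon F\to Z$ is a norm continuous path of surjective operators. Their kernels are finite dimensional by \eqref{restrict}. So they are Fredholm, and their index $\dim\Ker D(A,\cP,s)$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{proof}

For $k=0,1$ choose a path of Lagrangians in $\cH_{a_k}$ from $J\cL_{S,k}$ to $V_k$. With the connection $A_k$ held fixed, it defines a path $\gamma_k$ of APS pairs. By Proposition \ref{rotate} and \eqref{triple}, the spectral flow of $D(\,\cdot\,,0)$ along $\gamma_k$ is
\[
\tau_k=\tau_\mu(J\cL_{S,k},V_k,\cL_{X,k}).
\]

Let $\Gamma$ be the composition of $\gamma_0$, the path $(A_t,\cP_t)$, and the reverse of $\gamma_1$. By Proposition \ref{family} the operators $D(\Gamma(t),s)$ form a continuous family over a rectangle. On the two edges given by the endpoints of $\Gamma$, the spectral flow vanishes by Proposition \ref{constant}. So the edges $s=1$ and $s=0$ have the same spectral flow.

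On the edge $s=1$ the operator does not depend on $\cP$, and the spectral flow is $\SF(D_{A_t})$. On the edge $s=0$ it is
\[
\tau_0+\SF(D_{A_t}|_S;\cP_t)+\SF(D_{A_t}|_X;J\cP_t)-\tau_1 .
\]
This proves Theorem \ref{general}, and with it Theorem \ref{himpel}.\qed

\begin{rem}\label{direction}
The triple indices must use the actual endpoint directions of $\tilde\varrho$. Take $S^3=(D^2\times S^1)\cup(S^1\times D^2)$ with product metrics, and let $A_t=0$. Then $\cL_S=su(2)\oplus su(2)\,dl$ and $\cL_X=su(2)\oplus su(2)\,dm$. Let $\tilde\varrho(t)=(0,0,e^{it})$ for $|t|\le\pi/4$.

By \eqref{K}, $K^-_{\tilde\varrho(t)}$ meets $\cL_X$ trivially, so the spectral flow on $X$ is $0$ by Proposition \ref{rotate}. Also by \eqref{K}, the angles between the $\C j$ part of $\cL_S$ and $K^+_{\tilde\varrho(t)}$ are the roots of $\sin(2\lambda+t)$, each with multiplicity $2$. So the spectral flow on $S$ is $-2$. Since $\SF(D_{A_t})=0$, the two triple indices differ, whereas they would cancel if both were taken at $\theta=i$.
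\end{rem}

\end{document}
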